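\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The generalized Bochner-Riesz square function]{A short proof of the $L^4$ estimate for the generalized Bochner-Riesz square function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B15, 42B25}

\begin{abstract}
We give a short proof of Cladek's critical $L^4$ estimate for the Bochner-Riesz square function associated with a rough convex domain in $\R^2$ and a nonisotropic dilation group. The main step is a bilinear $L^2\times L^\infty\to L^2$ estimate, which follows from Plancherel's theorem and the dyadic decomposition of an interval. No Nikodym maximal functions, oscillatory integral estimates or Littlewood-Paley inequalities are used.
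\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about radial Fourier multipliers in the plane rests on estimates at the exponent $p=4$. The model result is the theorem of Carleson and Sj\"olin \cite{cs} on Bochner-Riesz means, which was given geometric proofs by Fefferman \cite{fef} and C\'ordoba \cite{cor}. Carbery strengthened it to the following square function estimate.

\begin{theoremA}[\cite{car}]
For $\lambda>-1/2$ and $f\in\mathcal{S}(\R^2)$,
\[
\bigg\|\bigg(\int_0^\infty\Big|\frac{|D|^2}{t^2}\Big(1-\frac{|D|^2}{t^2}\Big)_+^\lambda f\Big|^2\,\frac{dt}{t}\bigg)^{1/2}\bigg\|_4\le C_\lambda\|f\|_4.
\]
\end{theoremA}

Carbery, Gasper and Trebels \cite{cgt} deduced from it a sharp sufficient condition for radial multipliers. Building on the work of Seeger and Ziesler \cite{sz} on convex domains, Cladek \cite{cl} extended both results to rough distance functions with nonisotropic homogeneity. The purpose of this paper is to give an elementary proof of her square function theorem. We first recall its setting.

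Let $\Omega\subset\R^2$ be open and convex, with
\[
\{|\xi|\le 8\}\subset\Omega\subset\overline\Omega\subset\{|\xi|<2^M\}.
\]
Let $A$ be a real $2\times2$ matrix whose eigenvalues $\lambda_1,\lambda_2$ have positive real parts, and write $t^A=\exp(A\log t)$. The pair $(\Omega,A)$ is called \emph{compatible} if
\begin{enumerate}
\item each orbit $\{t^A\xi:t>0\}$, $\xi\neq0$, has exactly one point on $\partial\Omega$;
\item there is $\Theta>0$ such that, at each $\xi\in\partial\Omega$, the tangent vector $A\xi$ of the orbit makes an angle at least $\Theta$ with every supporting line of $\Omega$ at $\xi$.
\end{enumerate}
The associated distance function $\rho$ is determined by $\rho(0)=0$ and by $\rho(\xi)^{-A}\xi\in\partial\Omega$ for $\xi\ne0$.

\subsection*{Notation}
We put $\hat f(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}f(x)\,dx$ and $m(D)f=\mathcal{F}^{-1}[m\hat f\,]$. As in \cite{cl}, the constants $c$, $C$ and those implicit in $\lesssim$ may depend on $M$, $\operatorname{Re}\lambda_1$, $\operatorname{Re}\lambda_2$ and $\Theta$. Any further dependence is shown by subscripts.

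\medskip

Fix $\chi\in C^1([0,1])$ with $\chi(0)=0$. Let $\mu(r)=\chi(r)(1-r)^\lambda$ for $0\le r<1$, let $\mu(r)=0$ for $r\ge1$, and define
\[
G^\lambda f(x)=\bigg(\int_0^\infty\big|\mu(\rho(D)/t)f(x)\big|^2\,\frac{dt}{t}\bigg)^{1/2}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{cl}}]\label{mainthm}
If $(\Omega,A)$ is compatible and $\lambda>-1/2$, then
\[
\|G^\lambda f\|_{4}\lesssim_{\lambda,\chi}\|f\|_{4},\qquad f\in\mathcal{S}(\R^2).
\]
\end{theorem}

The factor $\chi$ corrects a slip in the definition in \cite{cl}, where the square function is formed from the means $\mathcal{R}_t^\lambda=(1-\rho(D)/t)_+^\lambda$ themselves. Since $\mathcal{R}_t^\lambda f(x)\to f(x)$ as $t\to\infty$, that expression is infinite wherever $f(x)\neq0$, so the multiplier has to vanish at the origin. The usual choice is $\chi(r)=r$, for which $\mu(\rho(D)/t)=(\lambda+1)^{-1}t\,\partial_t\mathcal{R}_t^{\lambda+1}$. One may equally take $\chi$ to be a cutoff which is $1$ outside a small neighborhood of $0$.

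We will write $\mu$ as a superposition of indicator functions of intervals. This reduces Theorem \ref{mainthm} to an estimate for the square functions
\[
S_hf(x)=\bigg(\int_0^\infty\big|\one_{\{e^{-h}t\le\rho<t\}}(D)f(x)\big|^2\,\frac{dt}{t}\bigg)^{1/2}.
\]

\begin{proposition}\label{mainprop}
If $(\Omega,A)$ is compatible and $0<h\le1$, then
\[
\|S_hf\|_4\lesssim h^{1/2}\big(\log(2/h)\big)^{3/4}\|f\|_4,\qquad f\in\mathcal{S}(\R^2).
\]
\end{proposition}

The proof in \cite{cl} follows the scheme of \cite{car} and \cite{sz}. It approximates $\Omega$ by smooth domains and cuts the annuli into flat pieces. It then needs an overlap bound for sums of these pieces, estimates for their kernels, a nonisotropic Nikodym maximal theorem and an iterated Littlewood-Paley inequality. Sato \cite{sato} has also used Carbery's scheme, for smooth curves and isotropic dilations. For the circle, Lai and Liu \cite{ll} obtain Theorem A, with operator coefficients, from local smoothing for the wave equation.

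We replace all of these steps by one observation. Suppose that $g=\sum_q g_q$, where $g_q$ is an exponential with frequency $\omega_q$ and the points $\omega_q$ lie in order on a concave graph. If $K$ is the region below another concave graph, then
\[
\mathcal{F}\big[g\cdot\one_K(D)f\big](\zeta)=\sum_{q:\ \zeta-\omega_q\in K}\widehat{g_qf}(\zeta),
\]
and the sum runs over an \emph{interval} of indices. Splitting this interval into dyadic intervals $I$ leaves only the products $f\sum_{q\in I}g_q$, whose $L^2$ norms are controlled by $\|f\|_\infty$. This gives an $L^2\times L^\infty$ estimate (Proposition \ref{bilprop}), and interpolating it with its mirror image gives the $L^4$ estimate.

Several ingredients are classical. The use of Plancherel's theorem on a product, together with the way a convex arc meets a reflected one, goes back to \cite{fef} and \cite{cor}. The dyadic splitting is the device of Rademacher and Menshov \cite[Chapter XIII]{zyg}; compare the bound for triangular truncation in \cite{kp}. The separation of nearby and distant scales at a logarithmic cost is from \cite{car} (see also \cite{see}, \cite{cl}, \cite{ll}), and the weighted inequality in Section \ref{secfar} is a simple relative of Carleson's lemma \cite[Lemma 6.2]{cl}. We know of no earlier appearance of Proposition \ref{bilprop}. Apart from Plancherel's theorem, the proof relies only on the three lines theorem and the Hardy-Littlewood maximal theorem.

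\section{Preliminaries on convex domains and dilations}

Put $\sigma=\log\rho$, with $\sigma(0)=-\infty$, and $K_u=e^{uA}\Omega$. An orbit runs from $0$ to $\infty$ and meets $\partial\Omega$ only once, so
\[
K_u=\{\sigma<u\},\qquad\partial K_u=\{\sigma=u\},\qquad\sigma(e^{sA}\xi)=\sigma(\xi)+s.
\]
In particular, the $K_u$ form an increasing family of open convex sets.

Let $\xi\in\partial\Omega$, and let $\nu$ be the outward unit normal of a supporting line at $\xi$. Since $e^{-sA}\xi\in\Omega$ for $s>0$, we have $\langle A\xi,\nu\rangle\ge0$. Condition (2) therefore gives
\begin{equation}\label{trans}
\langle A\xi,\nu\rangle\ge|A\xi|\sin\Theta.
\end{equation}

We will also use the bounds
\begin{equation}\label{matrix}
\|A\|+\|A^{-1}\|\lesssim1,\qquad\|e^{-sA}\|\lesssim e^{-cs}\quad(s\ge0).
\end{equation}
Only the dependence of the constants needs comment. By \eqref{trans} and the divergence theorem, $\|A\|\lesssim\int_{\partial\Omega}|A\xi|\le|\Omega|\operatorname{tr}A/\sin\Theta$. Next, $\|A^{-1}\|=\|A\|/\det A$ and $\det A\ge\operatorname{Re}\lambda_1\operatorname{Re}\lambda_2$. Finally, the triangular form of $A$ gives $\|e^{-sA}\|\le(1+s\|A\|)e^{-s\min_i\operatorname{Re}\lambda_i}$.

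\begin{lemma}\label{distlemma}
There is $c_0\in(0,1)$ such that for $|v|\le1$ and $0<\delta\le1$,
\[
\{\dist(\cdot,\partial K_v)\le c_0\delta\}\subset\{|\sigma-v|\le\delta\}\subset\{\dist(\cdot,\partial K_v)\le\delta/c_0\}.
\]
\end{lemma}

\begin{proof}
Since $\|e^{\pm vA}\|\lesssim1$, we may take $v=0$. If $\sigma(\xi)=s\in[-1,1]$, then $e^{-sA}\xi\in\partial\Omega$ and $|\xi-e^{-sA}\xi|\lesssim|s|$. This proves the second inclusion.

Given a unit vector $\nu$, let $\xi\in\partial\Omega$ maximize $\langle\cdot,\nu\rangle$ on $\overline\Omega$. By \eqref{trans}, \eqref{matrix} and Taylor's formula, there is $c_1\in(0,1)$ with
\[
\langle e^{sA}\xi,\nu\rangle\ge\langle\xi,\nu\rangle+c_1s,\qquad0\le s\le c_1.
\]
Taking $s=c_1\delta$, we see that the support function of $K_\delta$ exceeds that of $K_0$ by at least $c_1^2\delta$. Hence $\overline{K_0}+B(0,c\delta)\subset\overline{K_\delta}$. Applying $e^{-\delta A}$ and decreasing $c$, we also get $\overline{K_{-\delta}}+B(0,c\delta)\subset K_0$. So a point at distance less than $c\delta$ from $\partial K_0$ lies in $\overline{K_\delta}\setminus\overline{K_{-\delta}}$, which proves the first inclusion.
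\end{proof}

\section{A bilinear estimate}

In this section $\{K_u\}_{u\in\R}$ may be any increasing family of open convex subsets of $\R^2$, and the constants are absolute. For $h>0$ put
\begin{equation}\label{adef}
a_u=\one_{K_u}-\one_{K_{u-h}}.
\end{equation}

\begin{proposition}\label{bilprop}
Let $\delta>0$, let $N\ge2$ be an integer, and let $\Gamma$ be a closed convex curve of length at most $N\delta$. Suppose that $|\psi|\le\delta^{-2}\one_{B(0,\delta)}$, and that $g\in L^2$ has Fourier support in $\{\dist(\cdot,\Gamma)\le\delta\}$. Then for $f\in L^2\cap L^\infty$,
\begin{equation}\label{bilest}
\int_\R\big\|g\cdot(a_u*\psi)(D)f\big\|_2^2\,du\lesssim h(\log N)^2\|g\|_2^2\,\|f\|_\infty^2.
\end{equation}
\end{proposition}

\begin{proof}
We begin with some reductions. The segments contained in $\Gamma$ have only countably many directions, so after a rotation none of them is vertical. Then $\Gamma$ is the union of a concave graph and a convex graph. Choose $N$ points $\omega_q$ equally spaced along $\Gamma$, and partition the support of $\hat g$ into measurable sets $E_q\subset\overline{B}(\omega_q,2\delta)$. Splitting $g$ into two orthogonal parts, we may assume that the points $\omega_q$ in use all lie on the same graph.

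For a convex set $K$, let $K^\pm=K\pm[0,\infty)e_2$ and $K^0=K+\R e_2$, where $e_2=(0,1)$. These sets are convex and increase with $K$. By inspection of each vertical line,
\[
\one_K=\one_{K^+}+\one_{K^-}-\one_{K^0}.
\]
It is enough to treat the three resulting families separately. After a reflection, if necessary, we may thus assume that every $K_u$ is stable under downward translations.

Finally, neither side of \eqref{bilest} changes if $g$ is replaced by $\bar g$. This replaces $\omega_q$ by $-\omega_q$, and turns a convex graph into a concave one. So we may assume that the $\omega_q$ lie on a concave graph. We number them $\omega_1,\omega_2,\dots$ from left to right.

Now fix $p\in\R^2$. If $q<q'<q''$, then $p-\omega_{q'}$ lies on or vertically below the segment joining $p-\omega_q$ to $p-\omega_{q''}$. Hence $\{q:p-\omega_q\in K_u\}$ is an interval of integers, and
\[
Q_u=\{q:a_u(p-\omega_q)=1\}
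\]
is a union of at most two intervals. Moreover, since $K_u$ increases with $u$, a given $q$ belongs to $Q_u$ for a set of $u$ of measure at most $h$.

Let $\mathcal{D}$ be the collection of dyadic intervals $\{k2^i+1,\dots,(k+1)2^i\}$ of indices. Each $Q_u$ is a disjoint union of $O(\log N)$ members of $\mathcal{D}$. By the Cauchy-Schwarz inequality, for any complex numbers $z_q$,
\begin{equation}\label{rm}
\begin{split}
\int_\R\Big|\sum_qa_u(p-\omega_q)z_q\Big|^2du&\lesssim\log N\int_\R\sum_{I\in\mathcal{D},\,I\subset Q_u}\Big|\sum_{q\in I}z_q\Big|^2du\\
&\le h\log N\sum_{I\in\mathcal{D}}\Big|\sum_{q\in I}z_q\Big|^2.
\end{split}
\end{equation}

To apply this, note that a translation of the variable of integration gives
\[
(a_u*\psi)(\zeta-\xi)=\int a_u(\zeta-\eta-\omega_q)\,\psi(\eta+\omega_q-\xi)\,d\eta.
\]
Define $g_{q,\eta}$ by $\widehat{g_{q,\eta}}(\xi)=\psi(\eta+\omega_q-\xi)\one_{E_q}(\xi)\hat g(\xi)$; it vanishes if $|\eta|>3\delta$. Then
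\begin{equation}\label{identity}
\begin{split}
\mathcal{F}\big[g\cdot(a_u*\psi)(D)f\big](\zeta)&=\sum_q\int_{E_q}\hat g(\xi)\,(a_u*\psi)(\zeta-\xi)\,\hat f(\zeta-\xi)\,d\xi\\
&=\int_{|\eta|\le3\delta}\sum_qa_u(\zeta-\eta-\omega_q)\,\widehat{g_{q,\eta}f}(\zeta)\,d\eta.
\end{split}
\end{equation}
For fixed $\eta$, we use \eqref{rm} with $p=\zeta-\eta$ and then Plancherel's theorem:
\begin{align*}
\iint\Big|\sum_qa_u(\zeta-\eta-\omega_q)\,\widehat{g_{q,\eta}f}(\zeta)\Big|^2du\,d\zeta
&\lesssim h\log N\sum_{I\in\mathcal{D}}\Big\|f\sum_{q\in I}g_{q,\eta}\Big\|_2^2\\
&\le h\log N\,\|f\|_\infty^2\sum_{I\in\mathcal{D}}\sum_{q\in I}\|g_{q,\eta}\|_2^2\\
&\lesssim\delta^{-4}h(\log N)^2\|f\|_\infty^2\|g\|_2^2.
\end{align*}
Here we used that the $E_q$ are disjoint, and that each $q$ lies in $O(\log N)$ members of $\mathcal{D}$. The region of integration in \eqref{identity} has area $9\pi\delta^2$, so Minkowski's inequality gives \eqref{bilest}.
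\end{proof}

\section{A decomposition of the multiplier}\label{secdec}

We return to $K_u=e^{uA}\Omega$ and fix $0<h\le1$. Then \eqref{adef} is the indicator function of $\{u-h\le\sigma<u\}$, and the substitution $t=e^{j+u}$ gives
\begin{equation}\label{Sh}
S_hf(x)^2=\sum_{j\in\mathbb{Z}}\int_0^1|a_u(e^{-jA}D)f(x)|^2\,du.
\end{equation}

Fix a nonnegative $\phi\in C_c^\infty(B(0,c_0/2))$ with integral $1$, and let $\phi_\delta=\delta^{-2}\phi(\cdot/\delta)$. For $\delta=2^{-n}h$, $n\ge0$, set
\[
b_u^\delta=a_u*\psi^\delta,\qquad\psi^\delta=\begin{cases}\phi_h,&\delta=h,\\ \phi_\delta-\phi_{2\delta},&\delta<h.\end{cases}
\]
The partial sums of $\sum_\delta b_u^\delta$ are the functions $a_u*\phi_\delta$, which converge to $a_u$ boundedly and almost everywhere. In this section and the next we fix $\delta$, omit it from the notation, and write
\[
T_{j,u}=b_u(e^{-jA}D),\qquad U_jf=\Big(\int_0^1|T_{j,u}f|^2\,du\Big)^{1/2},\qquad\ell=\log(2/\delta).
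\]
These operators are related by the scaling identity
\begin{equation}\label{scaling}
T_{j+k,u}(f\circ e^{kA^*})=(T_{j,u}f)\circ e^{kA^*}.
\end{equation}

\begin{lemma}\label{blemma}
For $0\le u\le1$, the function $b_u$ is supported in
\begin{equation}\label{supp}
\{|\sigma-u|\le\delta\}\cup\{|\sigma-(u-h)|\le\delta\}.
\end{equation}
Moreover, for $|\alpha|\le2$ and all $\xi$,
\begin{equation}\label{square}
\sum_{j\in\mathbb{Z}}\int_0^1|(\partial^\alpha b_u)(e^{-jA}\xi)|^2\,du\lesssim\delta^{1-2|\alpha|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ lie outside the closed set \eqref{supp}. By Lemma \ref{distlemma}, the disc $B(\xi,c_0\delta)$ meets neither $\partial K_u$ nor $\partial K_{u-h}$, so $a_u$ is constant on it. If $\delta=h$ this constant is $0$, and if $\delta<h$ then $\int\psi=0$. Since $\psi$ is supported in $B(0,c_0\delta)$, in both cases $b_u(\xi)=0$.

Next, $|\partial^\alpha b_u|\le\|\partial^\alpha\psi\|_1\lesssim\delta^{-|\alpha|}$. The integrand in \eqref{square} vanishes unless $j+u$ is within $\delta$ of $\sigma(\xi)$ or of $\sigma(\xi)+h$, and such pairs $(j,u)$ form a set of measure at most $4\delta$.
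\end{proof}

\begin{proposition}\label{diagprop}
For $f\in\mathcal{S}(\R^2)$ we have $\sum_{j}\|U_jf\|_4^4\lesssim h\delta\ell^2\|f\|_4^4$.
\end{proposition}

\begin{proof}
Let $f,g$ be integrable simple functions, and let $0\le v\le1$. By Lemmas \ref{blemma} and \ref{distlemma}, $T_{0,v}g$ is a sum of two orthogonal functions with Fourier supports within $\delta/c_0$ of $\partial K_v$ and $\partial K_{v-h}$, respectively. These curves have length $\lesssim1$. We apply Proposition \ref{bilprop} to each part, with $\delta/c_0$ in place of $\delta$ and a constant multiple of $\psi$. This gives the case $j=0$ of
\[
\int_0^1\|T_{j,u}f\cdot T_{j,v}g\|_2^2\,du\lesssim h\ell^2\|f\|_\infty^2\|T_{j,v}g\|_2^2,
\]
and the other cases follow by \eqref{scaling}. Integrate in $v$, sum in $j$, and use \eqref{square} with $\alpha=0$. The result is that the bilinear map
\[
\mathcal{B}(f,g)=T_{j,u}f(x)\,T_{j,v}g(x)\in L^2(\mathbb{Z}\times[0,1]^2\times\R^2)
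\]
satisfies $\|\mathcal{B}(f,g)\|^2\lesssim h\delta\ell^2\|f\|_\infty^2\|g\|_2^2$. By symmetry, the same holds with $f$ and $g$ interchanged on the right.

Now suppose that $\|f\|_4=1$, and put $f_z=f|f|^{2z-1}$, with $f_z=0$ where $f=0$. The $L^2$-valued function $\mathcal{B}(f_z,f_{1-z})$ is entire, and it is bounded on $0\le\operatorname{Re}z\le1$. On either edge of this strip, one of $f_z$, $f_{1-z}$ has norm $1$ in $L^\infty$ and the other has norm $1$ in $L^2$. The three lines theorem at $z=1/2$ yields
\[
\sum_j\|U_jf\|_4^4=\|\mathcal{B}(f,f)\|^2\lesssim h\delta\ell^2.
\]
For Schwartz $f$, approximate by simple functions in $L^2\cap L^4$ and use Fatou's lemma.
\end{proof}

\section{An estimate for distant scales}\label{secfar}

Let $w(x)=(1+|x|^2)^{-2}$ and $w_k(x)=\det(e^{kA})\,w(e^{kA^*}x)$, and define
\[
\mathcal{M}F=\sup_{k\in\mathbb{Z}}\,w_k*|F|.
\]

\begin{lemma}\label{maxlemma}
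$\|\mathcal{M}F\|_2\lesssim\|F\|_2$.
\end{lemma}

\begin{proof}
By \eqref{matrix}, the ellipses $B_k=e^{-kA^*}B(0,1)$ satisfy $B_j\subset CB_k$ for $j\ge k$. Thus if $x+B_j$ meets $y+B_k$ and $j\ge k$, then $x+B_j\subset y+(2C+1)B_k$. This is the property needed for the Vitali covering proof of the Hardy-Littlewood maximal theorem \cite[Chapter I]{st}. So the operator $F\mapsto\sup_k|rB_k|^{-1}\one_{rB_k}*|F|$ is bounded on $L^2$ for $r=1$, and by dilation it has the same norm for every $r>0$. It remains to note that $w_k\lesssim\sum_{i\ge0}4^{-i}|2^iB_k|^{-1}\one_{2^iB_k}$.
\end{proof}

By \eqref{matrix}, there is a positive integer $L\lesssim\ell$ with $\|e^{-jA}\|\le\delta$ for all $j>L$.

\begin{proposition}\label{farprop}
For $f\in\mathcal{S}(\R^2)$ and $k\in\mathbb{Z}$,
\[
\int(U_kf)^2\sum_{j>k+L}(U_jf)^2\,dx\lesssim\delta\int(U_kf)^2\,\mathcal{M}(|f|^2)\,dx.
\]
\end{proposition}

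\begin{proof}
By \eqref{scaling} we may take $k=0$. Write $f=(1+|x|^2)F$. For $m\in C_c^\infty(\R^2)$, the identity
\[
m\,\Delta\hat F=\Delta(m\hat F)-2\operatorname{div}(\hat F\,\nabla m)+\hat F\,\Delta m
\]
shows that $|m(D)f(x)|\lesssim(1+|x|^2)\sum_{|\alpha|\le2}|(\partial^\alpha m)(D)F(x)|$. By Plancherel's theorem we obtain the weighted inequality
\[
\int|m(D)f|^2w\,dx\lesssim\sum_{|\alpha|\le2}\int|\partial^\alpha m|^2|\hat F|^2\,d\xi.
\]
Apply it to $m=b_u(e^{-jA}\cdot)$, integrate over $0\le u\le1$, and sum over $j>L$. By the choice of $L$, the chain rule contributes a factor $\lesssim\delta^{|\alpha|}$ to $\partial^\alpha m$. Hence \eqref{square} shows that $W=\sum_{j>L}(U_jf)^2$ satisfies
\[
\int Ww\,dx\lesssim\delta\|F\|_2^2=\delta\int|f|^2w\,dx.
\]
Applied to the translates of $f$, this gives $w*W\lesssim\delta\,w*|f|^2$.

The function $(U_0f)^2=\int_0^1|T_{0,u}f|^2du$ has Fourier support in the fixed compact set $\overline{K_2}-\overline{K_2}$. It is therefore reproduced by convolution with a fixed Schwartz function, and so $(U_0f)^2\lesssim w*(U_0f)^2$. Consequently
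\[
\int(U_0f)^2\,W\,dx\lesssim\int(U_0f)^2\,(w*W)\,dx\lesssim\delta\int(U_0f)^2\,(w*|f|^2)\,dx.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Fix $\delta=2^{-n}h$ and a positive integer $J$, and let $X=\|\sum_{|j|\le J}(U_jf)^2\|_2$. This is finite by Proposition \ref{diagprop}. We expand $X^2$ as a sum over pairs $(j,k)$. For $|j-k|\le L$ we use $2(U_jf)^2(U_kf)^2\le(U_jf)^4+(U_kf)^4$, and for $|j-k|>L$ we use Proposition \ref{farprop}. This gives
\[
X^2\lesssim L\sum_j\|U_jf\|_4^4+\delta\int\sum_{|k|\le J}(U_kf)^2\,\mathcal{M}(|f|^2)\,dx.
\]
By Proposition \ref{diagprop}, the Cauchy-Schwarz inequality and Lemma \ref{maxlemma},
\[
X^2\lesssim h\delta\ell^3\|f\|_4^4+\delta X\|f\|_4^2.
\]
Since $\delta\le h$, it follows that $X\lesssim(h\delta)^{1/2}\ell^{3/2}\|f\|_4^2$. Letting $J\to\infty$,
\[
\Big\|\Big(\sum_j(U_jf)^2\Big)^{1/2}\Big\|_4\lesssim(h\delta)^{1/4}\ell^{3/4}\|f\|_4.
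\]
By dominated convergence, $a_u(e^{-jA}D)f=\sum_\delta b_u^\delta(e^{-jA}D)f$ pointwise. So \eqref{Sh} and the triangle inequality give
\[
\|S_hf\|_4\lesssim h^{1/2}\sum_{n\ge0}2^{-n/4}\big(n+\log(2/h)\big)^{3/4}\|f\|_4\lesssim h^{1/2}\big(\log(2/h)\big)^{3/4}\|f\|_4.\qedhere
\]
\end{proof}

\begin{proof}[Proof that Proposition \ref{mainprop} implies Theorem \ref{mainthm}]
Let $\kappa(h)=e^{-h}\mu'(e^{-h})$ for $h>0$. Since $\mu(0)=0$,
\[
\mu(r)=\int_0^\infty\one_{[e^{-h},1)}(r)\,\kappa(h)\,dh,\qquad r\ge0.
\]
We have $|\kappa(h)|\lesssim_{\lambda,\chi}h^{\lambda-1}$ for $h\le1$, and $|\kappa(h)|\lesssim_{\lambda,\chi}e^{-h}$ for $h\ge1$. For fixed $t$, the set $\{e^{-h}t\le\rho<t\}$ has measure $O(\min(h,1))$, so Fubini's theorem applies to the integral defining $\mu(\rho(D)/t)f$. Minkowski's inequality then gives
\[
\|G^\lambda f\|_4\le\int_0^\infty\|S_hf\|_4\,|\kappa(h)|\,dh.
\]
If $h>1$, we cut $[e^{-h},1)$ into $N=\lceil h\rceil$ intervals of equal logarithmic length. This shows that $S_hf\le NS_{h/N}f$, and hence $\|S_hf\|_4\lesssim h\|f\|_4$. Altogether,
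\[
\|G^\lambda f\|_4\lesssim_{\lambda,\chi}\bigg(\int_0^1h^{\lambda-1/2}\big(\log(2/h)\big)^{3/4}\,dh+\int_1^\infty he^{-h}\,dh\bigg)\|f\|_4.
\]
The first integral converges because $\lambda>-1/2$.
\end{proof}

\begin{remark}
Let $\Phi\in C^1(\R)$ be supported in $[-1,1]$, and let $0<\delta\le1/4$. Then $\Phi((r-1)/\delta)$ is a superposition, of total mass $\|\Phi'\|_1$, of the functions $\one_{[s,1+\delta)}(r)$ with $|s-1|\le\delta$. By Proposition \ref{mainprop}, the corresponding square function has norm $\lesssim_\Phi\delta^{1/2}(\log(1/\delta))^{3/4}$ on $L^4$. This recovers \cite[Proposition 1.3]{cl}, with a logarithm in place of the factor $\delta^{-\epsilon}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{car} A. Carbery, \emph{The boundedness of the maximal Bochner-Riesz operator on $L^4(\R^2)$}, Duke Math. J. \textbf{50} (1983), 409--416.

\bibitem{cgt} A. Carbery, G. Gasper and W. Trebels, \emph{Radial Fourier multipliers of $L^p(\R^2)$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984), 3254--3255.

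\bibitem{cs} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. \textbf{44} (1972), 287--299.

\bibitem{cl} L. Cladek, \emph{On the square function associated with generalized Bochner-Riesz means}, arXiv:1510.05199. All references are to the arXiv version.

\bibitem{cor} A. C\'ordoba, \emph{A note on Bochner-Riesz operators}, Duke Math. J. \textbf{46} (1979), 505--511.

\bibitem{fef} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{kp} S. Kwapie\'n and A. Pe\l czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{ll} X. Lai and S. Liu, \emph{Two-dimensional local smoothing in noncommutative spaces and its applications}, arXiv:2611.30520.

\bibitem{sato} S. Sato, \emph{Estimates for maximal Fourier multiplier operators on $\R^2$ via square functions}, arXiv:2508.00279.

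\bibitem{see} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{308} (1988), 259--272.

\bibitem{sz} A. Seeger and S. Ziesler, \emph{Riesz means associated with convex domains in the plane}, Math. Z. \textbf{236} (2001), 643--676.

\bibitem{st} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{zyg} A. Zygmund, \emph{Trigonometric series}, Vol. II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
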